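\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal P}
\newcommand{\K}{\mathbb K}
\newcommand{\st}[2]{\par\medskip{\bf #1.\ }{\sl #2}\par\medskip}
\begin{document}
\title{\large\bf NECESSARY INTEGRABILITY CONDITIONS FOR HYPERBOLIC EQUATIONS
THAT DO NOT DEPEND ON THE ORDER OF THE SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If an equation $u_{xy}=F(x,y,u,u_x,u_y)$ has a symmetry of any order $k\ge2$ in $y$, then its first canonical conservation law has a flux that is linear in $u_{yy}$ and free of higher derivatives. Hence the known condition on the $k$-th Laplace invariant holds with $k=2$, and this index cannot be lowered. The further integrability conditions are shown to be solvable in polynomials whose weights do not depend on $k$. The equation may be non-autonomous and may have integrals.
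\end{abstract}

The subject of this note is the equation
\begin{equation}\label{eq}
u_{xy}=F(x,y,u,u_x,u_y).
\end{equation}
Mixed derivatives are expressed through \eqref{eq}, so a function means an analytic function of finitely many of the variables $x,y,u$, $u_i=\partial^iu/\partial x^i$, $v_i=\partial^iu/\partial y^i$. The total derivatives $D_x$ and $D_y$ commute, and $D_x(v_i)=D_y^{i-1}(F)$, $D_y(u_i)=D_x^{i-1}(F)$. The {\it order} of a function $\phi$ is the largest $n$ with $\phi_{v_n}\ne0$, or zero if there is none. Functions may be complex-valued. All statements are local, and the domain is shrunk whenever necessary. Each statement has a mirror image under $x\leftrightarrow y$.

We put
$$\rho=F_{v_1},\qquad \sigma=F_u+F_{u_1}F_{v_1},\qquad K=\sigma-D_y(\rho).$$
The linearization operator of \eqref{eq} is then
\begin{equation}\label{L}
L=(D_y-F_{u_1})(D_x-\rho)-K=(D_x-\rho)D_y-F_{u_1}(D_x-\rho)-\sigma .
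\end{equation}

\st{Definition 1}{The Laplace $y$-invariants $H_i$, $i\ge0$, are given by $H_{-1}=K$, $a_0=-F_{u_1}$ and
$$H_i=H_{i-1}+D_y(\rho)+D_x(a_i),\qquad a_{i+1}=a_i-D_y(H_i)/H_i,$$
until one of them vanishes. We write $h_i=(H_i)_{v_{i+1}}$ and $(L_{-i})^\top=(D_y-a_i)(D_x+\rho)-H_i$.}

\st{Definition 2}{A symmetry is a function $f$ with $L(f)=0$. An integral is a function $w$ with $D_x(w)=0$ that is not a function of $y$ alone. A flux is a solution $\gamma$ of the canonical conservation law
\begin{equation}\label{cl}
D_y(\rho)=D_x(\gamma).
\end{equation}}

Startsev \cite{S97} observed that a symmetry of order $k\ge3$ provides a flux of order at most $k$. By eliminating this flux he proved that either one of $H_0,\dots,H_{k-1}$ vanishes, or
\begin{equation}\label{old}
(L_{-k})^\top(h_{k-1}/H_{k-1})=0.
\end{equation}
The elimination algorithm is developed further in \cite{S19}. Since $k$ is not known in advance, finitely many checks of \eqref{old} cannot exclude all higher symmetries. Existing classifications either fix the order, as in \cite{MS} (order three) and \cite{Ga} (order five), or concern special situations, such as $F=F(u)$ \cite{ZS} or autonomous equations whose symmetries contain arbitrary functions \cite{Z}. We know of no earlier bound on the flux that is independent of $k$ and valid for the general equation \eqref{eq}.

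Theorem 1 below gives the optimal bound, and so replaces $k$ by 2 in \eqref{old}. Theorem 2 gives bounds for all the further integrability conditions. The difficult case is the one in which $\rho=D_x(\ln\psi)$ for a function $\psi$ of high order. Then $D_y(\ln\psi)$ is a flux of high order, and we show that a symmetry forces the existence of another flux, of low order.

\medskip
We begin with some formulas. Let $c_{ji}=\partial D_y^{j-1}(F)/\partial v_i$. For $i\ge2$ we have $[\partial_{v_i},D_y]=\partial_{v_{i-1}}$. Together with a direct computation of $c_{21}$, this gives $c_{ji}=0$ for $j<i$, $c_{ii}=\rho$ and $c_{i+1,i}=iD_y(\rho)+\sigma$. Therefore
\begin{equation}\label{dv}
(D_x(\phi))_{v_i}=(D_x+\rho)(\phi_{v_i})+\sum_{j>i}c_{ji}\phi_{v_j},\qquad i\ge1.
\end{equation}
In particular, if $\phi$ has order at most $n$ and $n\ge2$, then for every constant $l$
\begin{equation}\label{top}
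\big((D_x+l\rho)(\phi)\big)_{v_n}=(D_x+(l+1)\rho)(\phi_{v_n}).
\end{equation}
If $(D_x+l\rho)(\phi)$ is free of $u_2,u_3,\dots$, then $\phi$ is free of $u_1,u_2,\dots$. We use this without comment. It applies, for example, to fluxes and integrals.

Let $f$ be a symmetry of order $k\ge2$, and put $\tau_i=D_x(f_{v_i})+\sum_{j>i}c_{ji}f_{v_j}$. We differentiate $L(f)=0$ with respect to $v_{i+1}$, using the first form in \eqref{L}. For $i=1$ the two terms $\rho_{v_1}f$ cancel, and we get
\begin{equation}\label{sys}
\tau_i+(D_y-F_{u_1})(\tau_{i+1})=Kf_{v_{i+1}},\qquad i\ge1.
\end{equation}
By descending induction the $f_{v_i}$ are free of $u_1,u_2,\dots$. The cases $i=k$ and $i=k-1$ give the following fact, which for $k\ge3$ is in \cite{S97}.

\st{Proposition 1}{If $f$ is a symmetry of order $k\ge2$, then $D_x(f_{v_k})=0$ and $-f_{v_{k-1}}/(kf_{v_k})$ is a flux.}

Let $r$ be the least order of an integral. Let $m$ be the least $n\ge1$ such that
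\begin{equation}\label{psi}
D_x(\psi)=\rho\psi
\end{equation}
has a solution $\psi\ne0$ of order at most $n$. Either number may be infinite. The minima are taken over all open subsets, and we pass to a domain on which they are attained. From now on $\psi$ is a solution realizing $m$.

If $(D_x+l\rho)(\eta)=0$ with $l\ne0$ and $\eta\ne0$, then $\eta^{-1/l}$ solves \eqref{psi}. So, for $m\ge2$ and $l\ne0$, the operator $D_x+l\rho$ is injective on functions of order less than $m$. The next reductions are of a classical kind. They go back to the work of Gau \cite{Gau} and Gosse \cite{Go} on involutions; see also \cite{Z}.

Let $w$ be an integral of order $r$. If $r=1$, then $1/w_{v_1}$ solves \eqref{psi} and $m=1$. Let $r\ge2$. Taking $w$ as a coordinate instead of $v_r$, we see that every integral of order $r$ is a function of $y$ and $w$. By \eqref{top}, $w_{v_rv_r}/w_{v_r}^2$ is killed by $D_x$, so it equals some $\Phi(y,w)$. Replace $w$ by $\Omega(y,w)$, where $\Omega_{ww}+\Phi\Omega_w=0$ and $\Omega_w\ne0$. Then $w_{v_rv_r}=0$, and $1/w_{v_r}$ is a solution of \eqref{psi} of order less than $r$. Hence $m<r$, and $\psi w_{v_r}$ depends on $y$ only.

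If $2\le m<\infty$, it follows that $r>m$. By \eqref{top}, $D_x(\psi_{v_m})=0$, so we can normalize $\psi_{v_m}=1$. Differentiating \eqref{psi} with respect to $v_{m-1}$ then gives \eqref{sig} below.

Finally, if $m=1$, then $D_y(\ln\psi)$ is a flux linear in $v_2$. Suppose instead that a flux $\gamma$ has order $n$ with $2\le n<m$. If $n\ge3$, then $(D_x+\rho)(\gamma_{v_n})=0$, which is impossible. So $n=2$. Then $(D_x+2\rho)(\gamma_{v_2v_2})=0$, and hence $\gamma_{v_2v_2}=0$. We have established

\st{Proposition 2}{{\rm(a)} If $r=1$, then $m=1$. If $2\le r<\infty$, then $m<r$, and there is an integral that differs from $v_r/\psi$ by a function of order less than $r$.

{\rm(b)} If $2\le m<\infty$, then $r>m$. One can take $\psi=v_m+g$ with $g$ of order less than $m$, and
\begin{equation}\label{sig}
\sigma=-(m-1)D_y(\rho)+\psi\rho_{v_{m-1}}-D_x(g_{v_{m-1}}).
\end{equation}

{\rm(c)} If $m=1$, or if some flux has order less than $m$, then there is a flux of the form
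\begin{equation}\label{aff}
\gamma=\alpha(x,y,u,v_1)\,v_2+\beta(x,y,u,v_1).
\end{equation}}

Propositions 1 and 2 give a flux \eqref{aff} when $m=1$ or $m>k$. Until Theorem 1 we therefore assume that $2\le m\le k$. Our first aim is to find the dependence of $f$ on $v_m,v_{m+1},\dots$.

Put $\theta_j=D_y^j(\ln\psi)$ and $t=r-m\ge1$. If $r<\infty$, also put $w_i=D_y^i(w)$ for $i\ge0$, where $w$ is the integral from Proposition 2(a). We take the $\theta_j$ with $0\le j<t$ and the $w_i$ as coordinates instead of $v_m,v_{m+1},\dots$. We work with meromorphic germs at a point where this change is regular, and use the following fields and rings:
\begin{itemize}
\item $\K$ consists of the functions of $y$ and the $w_i$;
\item $\M_0$ consists of the functions of order less than $m$;
\item $\M$ consists of the functions of the variables of $\M_0$ and the $w_i$;
\item $\A=\M[\psi]$ and $\R=\A[\theta_j:\ 0\le j<t]$.
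\end{itemize}
Since $\psi=e^{\theta_0}$, the generators of $\R$ are algebraically independent over $\M$. For $q\in\M$ we have
\begin{equation}\label{Y}
D_y(q)=Y(q)+\psi q_{v_{m-1}},
\end{equation}
where $Y$ is a derivation that preserves $\M$ and $\M_0$. Also $D_y(\psi)=\theta_1\psi$. By induction it follows that
\begin{equation}\label{tri}
\begin{gathered}
v_s\in\M_0+\psi\,\M_0[\psi,\theta_1,\dots,\theta_{s-m}]\quad(s\ge m),\\
D_x(\theta_0)=\rho,\qquad D_x(\theta_j)=D_y^j(\rho)\in\M_0[\psi,\theta_1,\dots,\theta_{j-1}]\quad(j\ge1).
\end{gathered}
\end{equation}
Thus $D_x$ preserves $\M$, $\A$ and $\R$, and its coefficients in the new coordinates do not contain the $w_i$. Freezing the $w_i$ and using the minimality of $r$, we get $\ker D_x=\K$.

We claim that
\begin{equation}\label{closed}
D_x(\phi)\in\R\quad\Longrightarrow\quad\phi\in\R .
\end{equation}
The proof is by induction on the largest $j$ such that $\phi$ depends on the coordinate $\theta_j$; if there is none, then $\phi\in\M$. By \eqref{tri}, the operator $d=\partial/\partial\theta_j$ commutes with $D_x$ on functions free of $\theta_{j+1},\theta_{j+2},\dots$.

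If $j=0$, then $D_x(\phi)$ is killed by $\Pi=\prod_{l=0}^N(d-l)^N$ for large $N$. Hence $\Pi(\phi)\in\K$ and $d\,\Pi(\phi)=0$, so $\phi\in\M[\psi,\theta_0]$. If $j\ge1$, then $d^N(\phi)\in\K$ for large $N$. So $\phi=\sum\phi_i\theta_j^i$ with $\phi_i$ free of $\theta_j$, and $D_x(\phi_i)+(i+1)\phi_{i+1}D_x(\theta_j)\in\R$. Descending in $i$ and using the induction hypothesis, we get $\phi_i\in\R$. This proves \eqref{closed}.

By \eqref{tri} and \eqref{closed}, all $\theta_j$ lie in $\R$, including those with $j\ge t$. Hence $D_y$ preserves $\R$, and $v_s\in\M_0+\psi\R$ for all $s$. Descending induction in \eqref{sys}, with \eqref{closed}, now shows that all $f_{v_i}$ lie in $\R$.

By the chain rule, the derivatives of $f$ with respect to the coordinates $\theta_j$ and $w_i$ lie in $\psi\R$. Integrating successively in the $\theta_j$ gives $f\in\R$. The part $f^0$ of this polynomial that is free of $\psi$ has zero derivatives in the $\theta_j$ and $w_i$. So $f=f^0+\psi P$ with $f^0\in\M_0$ and $P\in\R$. Here $P\ne0$, because $k\ge m$.

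We substitute this into the second form in \eqref{L} and use \eqref{psi} and \eqref{Y}. The result is the sum of an element of $\M_0$ and an element of $\psi\R$, and both must vanish. The vanishing of the second one gives

\st{Proposition 3}{If $2\le m\le k$, there are $P\in\R\setminus\{0\}$ and $f^0\in\M_0$ such that $Q=(D_y+\theta_1)(P)+f^0_{v_{m-1}}$ satisfies
\begin{equation}\label{main}
D_x(Q)=F_{u_1}D_x(P)+\sigma P.
\end{equation}}

We now show that \eqref{main} implies $D_y(\rho)\in D_x(\A)$. The idea is to regard elements of $\R$ as iterated $x$-integrals and to filter them by length, as in Chen's theory \cite{Ch}. The construction below is purely algebraic.

Suppose that $D_y(\rho)\notin D_x(\A)$. The operator $D_x$ is $\K$-linear and preserves each space $\psi^l\M$. By \eqref{Y}, $D_y(\rho)=\rho_0+\rho_1$, where $\rho_0\in\M$ and $\rho_1=\psi\rho_{v_{m-1}}$. Let $\varepsilon\in\{0,1\}$ be the least index with $\rho_\varepsilon\notin D_x(\A)$.

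Choose a set $\mathcal B\ni\rho_\varepsilon$ of elements $b\in\psi^{\deg b}\M$ whose classes form a basis of $\A/D_x(\A)$ over $\K$. Let $\ell:\A\to\K$ be the coordinate corresponding to $\rho_\varepsilon$. It vanishes on $D_x(\A)$ and on $\psi^l\M$ for $l\ne\varepsilon$. By \eqref{sig},
\begin{equation}\label{ell}
\ell(D_y(\rho))=1,\qquad \ell(\sigma)=-\nu,\qquad \nu=m-1-\varepsilon\ge0.
\end{equation}
The sign of $\nu$ will produce the contradiction.

We replace the generators $\theta_i$, $i<t$, by generators $\xi_i\in\theta_i+\A[\theta_0,\dots,\theta_{i-1}]$ such that
$$D_x(\xi_i)\in\sum_{b\in\mathcal B}b\,\K[\xi_0,\dots,\xi_{i-1}].$$
Suppose that $\xi_0,\dots,\xi_{i-1}$ have been found. By \eqref{tri}, $D_x(\theta_i)$ is a sum of terms $q\mu$, where $q\in\A$ and $\mu$ is a monomial in $\xi_0,\dots,\xi_{i-1}$. Writing $q=D_x(\tilde q)+\sum\kappa_bb$ with $\kappa_b\in\K$, we get
$$q\mu=D_x(\tilde q\mu)+\sum\kappa_bb\mu-\tilde qD_x(\mu).$$
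The monomials of $D_x(\mu)$ precede $\mu$ in the lexicographic order that compares the last variable first. So this reduction terminates, and it gives $\xi_i$.

Let $\C=\K[\xi_i:\ 0\le i<t]$. Then $\R=\A\otimes_\K\C$. On $\C$ we have $D_x=\sum_bb\,\partial_b$, where the $\partial_b$ are $\K$-linear derivations of $\C$. Define
$$\C_n=0\quad(n<0),\qquad \C_n=\{\phi\in\C:\ \partial_b(\phi)\in\C_{n-1}\text{ for all }b\}\quad(n\ge0).$$
We have $\C_0=\K$ and, by the Leibniz rule, $\C_n\C_{n'}\subset\C_{n+n'}$. By induction on $i$, each $\xi_i$ lies in some $\C_n$, so the filtration exhausts $\C$.

Put $\R_n=\A\otimes\C_n$ and $G_n=\C_n/\C_{n-1}$. Then $\R_n/\R_{n-1}=\A\otimes G_n$, and $D_x$ acts on this quotient as $D_x\otimes1$. We identify $G_n$ with $\K\otimes G_n$ and denote classes in these quotients by a bar. For $\phi\in\R$ and $n\ge0$,
\begin{equation}\label{len}
D_x(\phi)\in\R_{n-1}\quad\Longleftrightarrow\quad\phi\in\C_n+\R_{n-1}.
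\end{equation}
The implication from right to left is clear. Conversely, let $\phi\in\R_N\setminus\R_{N-1}$ with $N\ge n$. Since $\ker D_x=\K$, we have $\phi=\phi_1+\phi_2$ with $\phi_1\in\C_N\setminus\C_{N-1}$ and $\phi_2\in\R_{N-1}$. In $\A\otimes G_{N-1}$,
\begin{equation}\label{class}
\overline{D_x(\phi)}=\sum_bb\otimes\overline{\partial_b(\phi_1)}+(D_x\otimes1)(\bar\phi_2).
\end{equation}
If $N>n$, this class is zero. Since $\mathcal B$ is independent modulo $D_x(\A)$, all $\partial_b(\phi_1)$ then lie in $\C_{N-2}$, contrary to $\phi_1\notin\C_{N-1}$. So $N=n$, and \eqref{len} follows.

Let $\partial:G_n\to G_{n-1}$ be induced by $\partial_{\rho_\varepsilon}$. Formula \eqref{class} also shows that
\begin{equation}\label{part}
\partial\bar\phi=(\ell\otimes1)\,\overline{D_x(\phi)}\qquad\text{for }\phi\in\C_n+\R_{n-1}.
\end{equation}
Since $D_x(\theta_1)=D_y(\rho)\in\R_0$, the function $\theta_1$ has a class $z\in G_1$. By \eqref{ell}, $\partial z=1$.

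Next we describe the action of $D_y$. By \eqref{Y},
\begin{equation}\label{Dyq}
D_y(q)\in l\theta_1q+\A\qquad\text{for }q\in\psi^l\M.
\end{equation}
For $\phi\in\C_n$ we have
\begin{equation}\label{xy}
D_xD_y(\phi)=\sum_b\big(D_y(b)\,\partial_b(\phi)+b\,D_y(\partial_b(\phi))\big).
\end{equation}
By induction on $n$, the right-hand side lies in $\R_n$, and hence $D_y(\C_n)\subset\C_{n+1}+\R_n$ by \eqref{len}. So $D_y$ induces a $\K$-linear map $T:G_n\to G_{n+1}$.

The class of \eqref{xy} in $\A\otimes G_n$ is $\sum_bb\otimes(T+z\deg b)\,\overline{\partial_b(\phi)}$. Applying \eqref{part} gives $\partial T=(T+\varepsilon z)\partial$. Since $\partial$ is a derivation with $\partial z=1$, the operators $T_l=T+lz$ satisfy
\begin{equation}\label{comm}
\partial T_l=T_{l+\varepsilon}\,\partial+l.
\end{equation}

The next step imitates the usual argument for highest weight modules. Let $\eta\in G_n$ and $T_l\partial\eta+c\eta=0$, with integers $l\ge0$ and $c>0$. Applying $\partial$ gives $T_{l+\varepsilon}\partial(\partial\eta)+(l+c)\partial\eta=0$. By induction on $n$ we get $\partial\eta=0$, and then $\eta=0$. Together with \eqref{comm}, this proves

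\st{Proposition 4}{For integers $l\ge0$ and $c>0$, the operator $T_l\partial+c$ is injective on each $G_n$. For $l\ge1$, so is $T_l$.}

Return to \eqref{main}, and let $P\in\R_n\setminus\R_{n-1}$. Write $\bar P=\sum_{l\ge0}\psi^lP_l$ with $P_l\in\M\otimes G_n$. By \eqref{Dyq}, $Q\in\R_{n+1}$, and its class is
$$\bar Q=\sum_{l\ge0}\psi^l(1\otimes T_{l+1})P_l .$$
The right-hand side of \eqref{main} lies in $\R_n$, so $\bar Q\in G_{n+1}$ by \eqref{len}. Expand the $P_l$ in a basis of $\M$ over $\K$ that contains 1. The injectivity of the $T_{l+1}$ then gives $\bar P\in G_n$ and $\bar Q=T_1\bar P$.

Consequently $D_x(P)\in\R_{n-1}$, and by \eqref{main} the class of $D_x(Q)$ in $\A\otimes G_n$ is $\sigma\otimes\bar P$. From \eqref{part} and \eqref{ell} we get $\partial T_1\bar P=-\nu\bar P$, that is,
$$T_{1+\varepsilon}\,\partial\bar P+(1+\nu)\bar P=0.$$
Proposition 4 gives $\bar P=0$, which is a contradiction.

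Hence $D_y(\rho)\in D_x(\A)$. Separating the powers of $\psi$ and freezing the $w_i$, we obtain a flux $\mu_0+\mu_1\psi$ with $\mu_0,\mu_1\in\M_0$. For $m=2$ it has the form \eqref{aff}. For $m>2$ we have $\rho_1=0$, so we can take $\mu_1=0$ and apply Proposition 2(c). This completes the proof of

\st{Theorem 1}{If the equation \eqref{eq} has a symmetry of some order $k\ge2$, then
$$D_y(F_{u_y})=D_x(\alpha u_{yy}+\beta)$$
for some functions $\alpha$ and $\beta$ of $x,y,u,u_y$.}

We now eliminate this flux by the method of \cite{S97}. Suppose that $H_0H_1\ne0$, and put $\chi_i=h_i/H_i$, $\nabla=D_x-\rho$, $A_0=D_y+a_0$ and $A_1=(D_y+a_1)A_0$. The linearizations of $\gamma$ and $\rho$ can be written as
$$\eta_0+\eta_1A_0+\alpha A_1\qquad\text{and}\qquad\rho_{u_1}\nabla+\sigma_{v_1}+\rho_{v_1}A_0.$$
Modulo left multiples of $L$ we have $\nabla A_0\equiv H_0$, $\nabla A_1\equiv H_1A_0$ and $A_0\nabla\equiv K$. Linearizing \eqref{cl} and comparing the coefficients of $\nabla,1,A_0,A_1$ gives
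\begin{align*}
\eta_0&=(D_y-a_0)(\rho_{u_1}),\\
(D_x+\rho)(\eta_0)+H_0\eta_1&=(D_y-a_0)(\sigma_{v_1})+K\rho_{u_1},\\
(D_x+\rho)(\eta_1)+H_1\alpha&=(D_y-a_1)(\rho_{v_1})+\sigma_{v_1},\\
(D_x+\rho)(\alpha)&=\rho_{v_1}.
\end{align*}
Definition 1 and \eqref{dv} yield
\begin{gather*}
h_0=\sigma_{v_1}-(D_x+\rho)(\rho_{u_1}),\qquad h_1=\rho_{v_1}-(D_x+\rho)(\chi_0),\\
(D_x+\rho)(D_y-a_i)-H_{i-1}=(L_{-i})^\top,\qquad (D_y-a_i)\circ H_i=H_i(D_y-a_{i+1}).
\end{gather*}
With these identities the first three equations give
$$\eta_1=\rho_{u_1}+(D_y-a_1)(\chi_0),\qquad \alpha=\chi_0+(D_y-a_2)(\chi_1),$$
and the fourth becomes $(L_{-2})^\top(\chi_1)=0$.

The fourth equation holds by \eqref{top} even if $H_0H_1=0$, and it restricts the form of $F$. Choose $\varphi(x,y,u,v_1)$ with $\varphi_{v_1}\ne0$ and $\varphi_{v_1v_1}=-\alpha\varphi_{v_1}$. By \eqref{dv}, $(D_x(\varphi))_{v_1}=X_1\varphi_{v_1}$, where $X_1=\rho+D_x(\ln\varphi_{v_1})$, and $(X_1)_{v_1}=\rho_{v_1}-(D_x+\rho)(\alpha)=0$. So $D_x(\varphi)=X_1\varphi+X_0$ with $X_0$ and $X_1$ free of $v_1$. In particular, $F_{u_1u_1}$ is a sum of two products, each of a function free of $v_1$ and a function free of $u_1$.

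Finally, if $2\le m<\infty$, then $D_y(\ln\psi)-\gamma$ is an integral of order $m+1$. We have obtained

\st{Corollary}{Let the equation \eqref{eq} have a symmetry of some order $k\ge2$. Then the following hold.

{\rm(a)} Either $H_0=0$, or $H_1=0$, or $(L_{-2})^\top(h_1/H_1)=0$.

{\rm(b)} The equation can be written as
$$D_x(\varphi)=X_1(x,y,u,u_x)\,\varphi+X_0(x,y,u,u_x)$$
with $\varphi=\varphi(x,y,u,u_y)$ and $\varphi_{u_y}\ne0$. In particular,
$$\det\left(\frac{\partial^{\,i+j+2}F}{\partial u_x^{\,i+2}\,\partial u_y^{\,j}}\right)_{i,j=0}^{2}=0.$$

{\rm(c)} If $2\le m<\infty$, then the equation has an integral, and $r=m+1$.}

The number $m$ itself cannot be bounded: it takes arbitrarily large values for the Darboux integrable equations of \cite{S26}.

\medskip
We pass to the further integrability conditions. Let $\W$ be the ring of polynomials in $v_2,v_3,\dots$ whose coefficients are functions of $x,y,u,u_1,v_1$. Give $v_i$ the weight $i-1$. Let $\W_N$ consist of the polynomials of weight at most $N$, with $\W_N=0$ for $N<0$. Then $D_y(\W_N)\subset\W_{N+1}$, and $D_x(\phi)\in\W_N$ whenever $\phi\in\W_N$ is free of $u_1$.

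We use formal series $\sum_{i\le n}s_iD_y^i$ with the usual composition. The degree of a series is the highest power of $D_y$ in it, and $D_x$ acts on series coefficientwise. A series has weight at most $N$ if $s_i\in\W_{N-i}$ for all $i$; its degree is then at most $N$. These bounds add under composition. If in addition $s_N\ne0$, the inverse series has weight at most $-N$. The series
$$\Lambda=\rho+(D_y-F_{u_1})^{-1}\circ K=(D_y-F_{u_1})^{-1}\circ(\rho D_y+F_u)$$
has weight at most 0. The next notion is the hyperbolic counterpart of the formal symmetry of an evolution equation \cite{MSS}.

\st{Definition 3}{A formal symmetry of rank $k$ is a series
$$R=\lambda D_y+\gamma_0+\gamma_1D_y^{-1}+\dots,\qquad\lambda\ne0,$$
such that $E(R)=D_x(R)-[\Lambda,R]$ has degree at most $1-k$.}

The definition means that $D_x(\lambda)=0$ and that, for $0\le j\le k-2$, the function $D_x(\gamma_j)$ equals the coefficient of $D_y^{-j}$ in $[\Lambda,R]$. This coefficient involves only $\lambda,\gamma_0,\dots,\gamma_{j-1}$. The first two of these integrability conditions are
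\begin{equation}\label{two}
D_x(\gamma_0)=-\lambda D_y(\rho),\qquad D_x(\gamma_1)=-D_y(\lambda K).
\end{equation}

For $\phi$ free of $u_2,u_3,\dots$ put $\phi_*=\phi_u+\phi_{u_1}\Lambda+\sum_i\phi_{v_i}D_y^i$. If $\phi\in\W_N$, then $\phi_*$ has weight at most $N+1$. Since $F_*=D_y\circ\Lambda$, the chain rule gives $(D_y(\phi))_*=D_y\circ\phi_*$. For $\phi$ free of $u_1$ it also gives
\begin{equation}\label{star}
(D_x(\phi))_*=D_x(\phi_*)+\phi_*\circ\Lambda .
\end{equation}
In particular, $c_{ji}$ is the coefficient of $D_y^i$ in $D_y^j\circ\Lambda$. For a nonzero series $S$ put $\Lambda_S=(D_x(S)+S\Lambda)S^{-1}$. Direct computation shows that
\begin{equation}\label{gauge}
E(S^{-1}\tilde RS)=S^{-1}\big(D_x(\tilde R)-[\Lambda_S,\tilde R]\big)S.
\end{equation}

Let $f$ be a symmetry of order $k\ge2$, and let $f_+=\sum_{i\ge1}f_{v_i}D_y^i$. Up to terms of degree at most 0, the series $\sum_{i\ge1}\tau_iD_y^i$ equals $D_x(f_+)+f_+\Lambda-\rho f_+$. By \eqref{sys} it also equals $(\Lambda-\rho)f_+$ up to such terms. So $E(f_+)$ has degree at most 0. Since $E$ is a derivation, $f_+^{1/k}$ is a formal symmetry of rank $k$. A priori its coefficients are arbitrary functions of order at most $k$. To bound them we need

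\st{Proposition 5}{Let $\phi$ have order $n$, and let $(D_x+l\rho)(\phi)\in\W_N$ with integers $l,N\ge0$.

{\rm(a)} If $m\ge2$ and $n<m$, then $\phi\in\W_N$.

{\rm(b)} If $m=1$ and $n<r$, then $\phi\in\W$.}

The proof is by induction on $n$, and $n\le1$ is trivial. Let $n\ge2$. By \eqref{top}, for large $s$ the $s$-th derivative of $\phi$ in $v_n$ is killed by $D_x+(l+s)\rho$. It is therefore zero in case (a), and equal to $c(y)\psi^{-l-s}$ in case (b). So $\phi=\sum\phi_iv_n^i$ with $\phi_i$ of order less than $n$, and
$$(D_x+(l+i)\rho)(\phi_i)+(i+1)(D_x(v_n)-\rho v_n)\,\phi_{i+1}\in\W_{N-i(n-1)}.$$
We descend in $i$, using $D_x(v_n)-\rho v_n\in\W_{n-1}$. In case (b) the induction hypothesis gives $\phi_i\in\W$. In case (a) it gives $\phi_i\in\W_{N-i(n-1)}$ when this index is nonnegative. When the index is negative, we have $i\ge1$, and $\phi_i=0$ by injectivity. This proves the proposition.

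\medskip
We now construct a formal symmetry of rank $k$ and weight 1, with $\lambda$ depending on $y$ only. There are three cases.

{\it The case $m=\infty$.} There are no integrals, so $\lambda=\lambda(y)$ for $R=f_+^{1/k}$. If $\gamma_i\in\W_{i+1}$ for $i<j\le k-2$, then $D_x(\gamma_j)\in\W_{j+1}$. Hence $\gamma_j\in\W_{j+1}$ by Proposition 5(a). We drop the terms after $\gamma_{k-2}$.

{\it The case $2\le m<\infty$.} By \eqref{dv}, $D_x(\psi_{v_i})=-\sum_{j>i}c_{ji}\psi_{v_j}$ for $2\le i<m$, and $c_{ji}\in\W_{j-i}$. Descending induction and Proposition 5(a) give $\psi_{v_i}\in\W_{m-i}$. So $\psi\in\W_{m-1}$.

Let $\gamma\in\W_1$ be the flux from Theorem 1, and let $w=D_y(\ln\psi)-\gamma$. The series
$$S=\psi D_y^{-1}\circ w_*=\psi_*-\psi D_y^{-1}\circ\gamma_*$$
has weight $m$ and leading term $D_y^m$. Since $D_x(w)=0$, formulas \eqref{star} and \eqref{psi} give $\Lambda_S=\rho$. By \eqref{gauge} and \eqref{cl}, the series $R=S^{-1}(D_y-\gamma)S$ satisfies $E(R)=0$. It has weight 1 and $\lambda=1$.

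{\it The case $m=1$.} Call $S$ an $e$-gauge if it has degree 0 and weight 0, its coefficients are free of $u_1$, and $\Lambda_S$ has weight at most $-e$. Take $\zeta(x,y,u,v_1)$ with $\zeta_{v_1}=1/\psi$. Then $D_x(\zeta)$ is free of $v_1$, so $D_y^{-1}\circ\zeta_*$ is a 1-gauge by \eqref{star}. If a $k$-gauge $S$ exists, then $R=S^{-1}D_yS$ is as required, by \eqref{gauge}. Otherwise fix an $e$-gauge $S$ with the largest possible $e\ge1$. We claim that
\begin{equation}\label{drop}
D_x(\phi)\notin\W_{N-e-1}\quad\text{for every }\phi\in\W\text{ of weight exactly }N\ge1.
\end{equation}

Take a counterexample with the least $N$; it is free of $u_1$. The series $U=\phi_*S^{-1}=\sum U_iD_y^i$ has weight at most $N+1$. By \eqref{star}, the series
$$D_x(U)+U\Lambda_S=(D_x(\phi))_*S^{-1}$$
has weight at most $N-e$. Let $i$ be the largest index such that $U_i$ has weight exactly $N+1-i$. It exists and $i\ge2$, because $\phi_*=US$ and some $\phi_{v_s}$ with $s\ge2$ has weight exactly $N+1-s$.

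Since $\Lambda_S$ has negative degree, the coefficient of $D_y^i$ in $U\Lambda_S$ comes only from the terms of $U$ of degree greater than $i$. These terms form a series of weight at most $N$. Hence $D_x(U_i)\in\W_{N-e-i}$. If $N+1-i\ge1$, then $U_i$ is a counterexample of smaller weight. So $i=N+1$. But then $D_y^{-N-1}\circ\phi_*$ is an $(e+1)$-gauge by \eqref{star}. This contradiction proves \eqref{drop}.

It follows that there are no integrals. Indeed, an integral would yield a polynomial integral of positive weight, contrary to \eqref{drop}. For $r=1$ this is $D_y(w)$. For $r\ge2$ it is the integral of Proposition 2(a), which is a polynomial by Proposition 5(b).

So the series $\tilde R=Sf_+^{1/k}S^{-1}=\lambda D_y+\tilde\gamma_0+\tilde\gamma_1D_y^{-1}+\dots$ has $\lambda=\lambda(y)$. By \eqref{gauge}, $D_x(\tilde R)-[\Lambda_S,\tilde R]$ has degree at most $1-k$. If $\tilde\gamma_i\in\W_{i+1}$ for $i<j\le k-2$, then $D_x(\tilde\gamma_j)\in\W_{j+1-e}$. Proposition 5(b) shows that $\tilde\gamma_j\in\W$, and \eqref{drop} shows that $\tilde\gamma_j\in\W_{j+1}$. We drop the terms of $\tilde R$ after $\tilde\gamma_{k-2}$ and take $R=S^{-1}\tilde RS$.

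The three cases together prove

\st{Theorem 2}{If the equation \eqref{eq} has a symmetry of order $k\ge2$, then it has a formal symmetry of rank $k$ in which $\lambda$ depends on $y$ only and each $\gamma_j$ is a polynomial in $v_2,\dots,v_{j+2}$ of weight at most $j+1$, with coefficients depending on $x,y,u,v_1$.}

Thus each integrability condition is a finite system of equations for $\lambda(y)$ and finitely many functions of $x,y,u,v_1$. The system is the same for every $k$ for which the condition applies. For example, \eqref{two} shows that a symmetry of any order $k\ge3$ implies
$$D_y\big(\lambda(y)(F_u+F_{u_x}F_{u_y})\big)=D_x(\alpha_1v_3+\alpha_2v_2^2+\alpha_3v_2+\alpha_4),$$
where the $\alpha_i$ depend on $x,y,u,v_1$. In \cite{S97} the corresponding law is stated for $k\ge5$, with $f_{v_k}^{1/k}$ in place of $\lambda(y)$ and with no bound on the flux. All these conditions are necessary; we make no claim about their sufficiency.

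\medskip
We end with two examples. The first shows that Theorem 1 and part (a) of the Corollary are sharp. The equation $u_{xy}=u\sqrt{1+u_y^2}$ has the symmetry $v_3-\frac32v_1v_2^2/(1+v_1^2)$; see \cite{MS}. Here $D_y(\rho)$ has order 2, so no flux has order less than 2. Moreover $H_1=H_0=\sqrt{1+v_1^2}$, and the coefficient of $v_2$ in $(L_{-1})^\top(h_0/H_0)$ is $-2uv_1(1+v_1^2)^{-5/2}\ne0$. So \eqref{old} fails with the index 1.

The second shows that the new condition is strictly stronger than the old one for every $k\ge3$, and that the symmetry is essential in Theorem 1. For the equation
$$y\,u_{xy}=u_x-u_y^3$$
we have $D_x(v_2)=\rho v_2$, so $v_3/v_2$ is a flux. The alternative \eqref{old} is derived in \cite{S97} solely from the existence of a flux of order at most $k$. This equation therefore passes that test for every $k\ge3$.

A flux \eqref{aff}, however, would require $(D_x+\rho)(\alpha)=\rho_{v_1}$. The coefficient of $u_1$ in this relation shows that $\alpha=\alpha(x,y,s)$ with $s=u-yv_1$. The remaining terms give
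$$y\alpha_x+yv_1^3\alpha_s-3v_1^2\alpha=-6v_1,$$
which is impossible because $x,y,s,v_1$ are independent. By Theorem 1, the equation has no symmetry of any order $k\ge2$ in $y$.

\end{document}
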